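# Quantifier elimination and o-minimality for analytic series fields, without Weierstrass division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluckers, Lipshitz and Robinson proved quantifier elimination and o-minimality for Puiseux and Hahn fields equipped with both standard and nonstandard restricted analytic functions. We derive both statements from one extension lemma. Apart from elementary facts about power series and saturated models, the proof uses only Neumann's lemma and the classical analytic implicit function theorem.

## 1. Introduction

### The theorem

Fix a divisible ordered abelian group $G$ and one of the following notions of *admissible* subset of $G$:

* **(H)** the well-ordered sets;
* **(C)** for $G=\mathbb Q$, the sets with only finitely many elements below each bound;
* **(P)** for $G=\mathbb Q$, the sets that are bounded below and have a common denominator.

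Let $K$ be the ordered field of real series $\sum c_gt^g$ with admissible support, ordered by the sign of the leading coefficient. In the three cases, $K$ is the Hahn field $\mathbb R((t^G))$, the completed Puiseux field, and the Puiseux field.

We use Neumann's lemma [Ne] in the following form. If $S,T\subset G$ are well ordered, then so is $S+T$, and each of its elements has only finitely many representations as such a sum. If also $S\subset G^{>0}$, then the monoid generated by $S$ is well ordered, and each of its elements is the sum of only finitely many finite sequences from $S$. In all three cases these two operations preserve admissibility.

Suppose $f=\sum f_gt^g$ has admissible support and the $f_g$ are real analytic on a common open set $V\subset\mathbb R^n$. For $s\in V$ and infinitesimal $\varepsilon\in K^n$, put

$$f(s+\varepsilon)=\sum_{g,\alpha}\frac{\partial^\alpha f_g(s)}{\alpha!}\,\varepsilon^\alpha t^g\in K. \tag{1}$$

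Let $\mathcal R_n$ consist of those $f$ whose coefficients $f_g$ are real power series converging on a common polydisc about $0$ of radius $>1$. Let $\mathcal L$ be the language of ordered rings, together with $^{-1}$ (where $0^{-1}=0$) and a symbol for each $f\in\mathcal R_n$, $n\ge0$. This symbol is interpreted by (1) on $[-1,1]^n$ and as $0$ elsewhere. In particular, every element of $K=\mathcal R_0$ is a constant of $\mathcal L$.

**Theorem** (Cluckers–Lipshitz–Robinson [CLR]). *The $\mathcal L$-structure $K$ admits quantifier elimination and is o-minimal.*

Case (C) is the result of §§2–3 of [CLR], where the variant (P) is also noted. Case (H) is the general form in §4, and includes the rank $m$ fields $\mathbb R((t^{\mathbb Q^m}))$.

### Previous proofs

For $G=0$, the quantifier elimination is due to Denef and van den Dries [DD]. Van den Dries, Macintyre and Marker [DMM] treated Hahn fields with the standard analytic functions. Lipshitz and Robinson [LR] treated the $t$-adically overconvergent functions. The theorem does not follow by transfer from $\mathbb R$, since $K$ can satisfy sentences that fail in every o-minimal expansion of $\mathbb R$ [HP].

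The proof in [CLR] has four stages:

1. Weierstrass preparation and division, with control of radii.
2. A Strong Noetherian Property, proved by nested inductions.
3. An adaptation of the elimination procedure of [DD], which rests on Tarski's theorem.
4. A separate proof of o-minimality, using coverings by intervals and annuli and the location of zeros in $K[\sqrt{-1}]$.

To my knowledge, this has remained the simplest route. The axiomatic version of Cluckers and Lipshitz [CL, Theorem 3.4.3] follows it and refers to [CLR] for stage 4. The extension by Nguyen, Stout and Vermeulen [NSV] builds on the same methods.

### What is new

The proof below uses none of these four stages. It does not use Tarski's theorem or the real closedness of $K$.

Its main idea is to carry one property along the construction of a partial isomorphism: *every analytic function with parameters, in any number of variables, is a scalar times a function with nonzero reduction.* Over $K$ this is immediate, since one divides by the lowest power of $t$. Proposition 3 shows that the property survives the adjunction of one element, and that only the cut of that element matters. Both halves of the theorem follow.

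Several ingredients are borrowed. The two cases of Proposition 3 are the usual valuation-theoretic ones, as in [DMM]. The first uses Newton–Puiseux descent with a Tschirnhaus shift, familiar from resolution of singularities [BM]. The second uses the Laurent splitting found in [CLR] and [CL]. Rambaud [Ra] and Nowak [No] gave model-theoretic proofs without Weierstrass division for quasianalytic classes, and Nowak uses the same dichotomy and lowering of order. Their results concern real functions, in languages with rational powers.

## 2. Local functions

Let $B_n$ be the ring of series $f=\sum_{g\ge0}f_gt^g$ with admissible support whose coefficients are real power series in $n$ variables, converging on a common polydisc about $0$. The polydisc may depend on $f$. Write $B=\bigcup_n B_n$. By (1), each $f\in B_n$ defines a function on a box in $K^n$ of positive real radius.

**Lemma 1.**

**(a)** *$B$ is closed under partial derivatives, under exact division by a variable, and under substitutions $f(\varphi_1,\dots,\varphi_m)$ with $\varphi_i\in B$ and $(\varphi_i)_0(0)=0$. Evaluation respects sums, products and substitutions on sufficiently small boxes of positive real radius.*

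**(b)** *For $f\in B_n$ and an integer $p\ge1$, there are $h_\alpha\in B_n$ with*
$$f=\sum_{0\le\alpha_i<p}X^\alpha h_\alpha(X_1^p,\dots,X_n^p).$$
*For $f(W,X,Z)\in B$, where $X,Z$ are single variables, there are $f^\pm\in B$ with*
$$f=f^+(W,XZ,X)+Z\,f^-(W,XZ,Z).$$

**(c)** *Let $f(W,X)\in B$, where $X$ is a single variable, and suppose $f_0(0,X)$ has a simple zero at $0$. Then $f(W,\varphi(W))=0$ for some $\varphi\in B$ with $\varphi_0(0)=0$.*

*Proof.* (a) Derivatives and division act on each $f_g$ and preserve its polydisc. The composite is
$$\sum_{g,\alpha}t^g\,\frac{(\partial^\alpha f_g)\circ\varphi_0}{\alpha!}\,(\varphi-\varphi_0)^\alpha ,$$
where $\varphi_0$ is the coefficient of $t^0$ in the tuple $\varphi$. By Neumann's lemma, the coefficient of each power of $t$ is a finite sum. All these sums converge on any polydisc on which the coefficients of $\varphi$ converge and which $\varphi_0$ maps into the polydisc of $f$.

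Taylor expansion at any real point near $0$ turns sums, products and composites into the corresponding formal operations. Substituting an infinitesimal respects these operations, because each power of $t$ again receives only finitely many contributions.

(b) Sort the monomials of each $f_g$. For the first formula, sort by exponents modulo $p$. For the second, sort $X^iZ^j$ according to whether $i\ge j$ or $i<j$. If the $f_g$ converge with radius $\rho\le1$, the new series converge with radius $\rho^p$ and $\rho^2$ respectively.

(c) Apply the classical implicit function theorem to $f_0$ and translate $X$ by the solution. Then $f_0$ is $X$ times a convergent unit. After dividing by this unit, we have
$$f=X-\sum_{\gamma>0,\ k\ge0}h_{\gamma,k}(W)X^kt^\gamma .$$
Let $S$ be the set of nonempty finite sums of the exponents $\gamma$ that occur. We seek $\varphi=\sum_{g\in S}\varphi_gt^g$ with $\varphi=\sum h_{\gamma,k}\varphi^kt^\gamma$. By Neumann's lemma, this equation expresses $\varphi_g$ as a polynomial in finitely many $h_{\gamma,k}$ and $\varphi_{g'}$ with $g'<g$. Recursion on the well-ordered set $S$ gives a solution. All its coefficients converge on the common polydisc of the $h_{\gamma,k}$. ∎

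Fix an $|\mathcal L|^+$-saturated elementary extension $M$ of $K$. Positive elements of $K$ have roots of all orders, by the binomial series and the divisibility of $G$. The same therefore holds in $M$. An element of $M$ is *infinitesimal* if its absolute value is less than every positive real.

If $f\in B_n$, then $f(\rho X)\in\mathcal R_n$ for small real $\rho>0$. So $f$ defines a function on the infinitesimal $n$-tuples of $M$, given by an $\mathcal L$-term. The identities in Lemma 1 hold for these functions, by transfer from boxes of real radius in $K$. Also, $f(a)$ has standard part $f_0(0)$: for each real $\eta>0$, the inequality $|f-f_0(0)|<\eta$ holds on such a box.

Conversely, these local functions determine the $\mathcal L$-structure. Given $f\in\mathcal R_n$ and a real point $s\in[-1,1]^n$, there are $c\in K$ and $h\in B_n$ such that

$$f(s+a)=c\,h(a)\quad\text{for all infinitesimal $a$ with } s+a\in[-1,1]^n. \tag{2}$$

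To see this, expand the $f_g$ at $s$, factor out the lowest power of $t$, and transfer.

## 3. Partial isomorphisms

We identify a partial isomorphism with its graph, so that each computation takes place on both sides at once.

Work in the ring $P=M\times M$, with $K$ embedded diagonally. Let $\mathfrak m$ be the set of pairs of infinitesimals, and let $\operatorname{st}:\mathbb R+\mathfrak m\to\mathbb R$ be the standard part. Each $f\in B_n$ acts coordinatewise as a map $\mathfrak m^n\to\mathbb R+\mathfrak m$.

Write $u>0$ if both coordinates of $u$ are positive. In that case $u^q$ is defined for all $q\in\mathbb Q$. Say that $u$ *has a sign* if $u>0$, $u=0$ or $-u>0$. Say that $u$ and $v$ are *comparable* if $u-v$ has a sign.

A **link** is a field $E$ with $K\subset E\subset P$ such that every element of $E$ has a sign, and $f(a)\in E$ whenever $f\in B_n$ and $a\in(E\cap\mathfrak m)^n$. It is *root-closed* if it contains $e^q$ for all positive $e\in E$ and all $q\in\mathbb Q$.

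The two coordinates of an element $e$ of a link lie on the same side of every real number. Hence $e\in\mathbb R+\mathfrak m$ or $e^{-1}\in\mathfrak m$. Together with (2), and the fact that the local functions are given by terms, this shows:

> *Links are exactly the graphs of isomorphisms between $\mathcal L$-substructures of $M$.*

Call $u\in P$ **$E$-sized** if $u=r(1+\varepsilon)$ with $r\in E^\times$ and $\varepsilon\in\mathfrak m$. We will use the following observation twice.

> **(†)** If $u>0$ is comparable with every element of $E$ and is not $E$-sized, then for each $e\in E^\times$, either $eu\in\mathfrak m$ or $(eu)^{-1}\in\mathfrak m$.

Indeed, the coordinates of $eu$ lie on the same side of every real number. So they are both infinitesimal, or both infinite, or have the same nonzero standard part. The last option would make $u$ $E$-sized.

**Lemma 2.** *Every link is contained in a root-closed link of the same cardinality.*

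*Proof.* Unions of chains of links are links, so we may adjoin roots one at a time. It suffices to show that $E[x]$ is a link when $E$ is a link, $x>0$, $x\notin E$, and $x^p\in E$ for a prime $p$.

Let $0<j<p$. Then $x^j\notin E$, and taking $p$-th powers shows that $x^j$ is comparable with every element of $E$. It is not $E$-sized. For if $x^j=r(1+\varepsilon)$, then $(1+\varepsilon)^p\in E$, and the series $(1+X)^{1/p}\in B_1$ would give $1+\varepsilon\in E$.

By (†), a sum $\sum_{j<p}e_jx^j$ with $e_j\in E$ not all zero has one term of which all the others are infinitesimal multiples. Such a sum is therefore nonzero and has a sign, and it lies in $\mathfrak m$ only if all its terms do. In particular, $E[x]$ is a finite-dimensional domain over $E$, hence a field.

By substitution, it remains to check that $f(a)\in E[x]$ when $f\in B$ and each $a_i$ is an infinitesimal of the form $ex^j$. Since $a_i^p\in E\cap\mathfrak m$, this follows from the first formula of Lemma 1(b). ∎

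### Reduction

Let $U\subset\mathfrak m$, and let $Y$ be a finite, possibly empty, tuple of variables ranging over $\mathfrak m$. Let $\mathcal F_U(Y)$ be the ring of functions
$$F(Y)=f(u,Y),\qquad f\in B,\quad u\text{ a finite tuple from }U.$$
For a link $E$, write $\mathcal F_E$ for $\mathcal F_{E\cap\mathfrak m}$.

The Taylor coefficients $\partial_Y^\beta f(u,0)/\beta!$ depend only on the function $F$. Indeed, formal derivatives agree with $\varepsilon$–$\delta$ derivatives in $M$, because
$$f(W,X+Z)=f(W,X)+Z\,\partial_Xf(W,X)+Z^2h(W,X,Z)$$
for some $h\in B$, and $h$ takes finite values.

The **reduction** of $F$ is $\overline F=f_0(0,Y)\in\mathbb R[[Y]]$. Its coefficients are the standard parts of the Taylor coefficients of $F$, so it is well defined. Reduction commutes with ring operations, derivatives and substitutions. Call $F$ **primitive** if $\overline F\ne0$.

**Definition.** A link $E$ is **good** if it is root-closed and, for every tuple $Y$, each $F\in\mathcal F_E(Y)$ equals $eF^*$ for some $e\in E$ and some primitive $F^*\in\mathcal F_E(Y)$. We allow $e=0$.

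The link $K$ is good: by Lemma 1(a), each $F\in\mathcal F_K(Y)$ is given by an element of $B$, and we factor out its lowest power of $t$. The union of a nonempty chain of good links is good, since each $F$ involves only finitely many parameters.

Suppose $E$ is good, $X$ is a single variable, and $H\in\mathcal F_E(X,Y)$ is primitive. The **order** of $H$ is the largest $d$ such that $X^d$ divides $\overline H$. Expand $H$ in $X$ up to degree $d$, and apply goodness to the first $d$ coefficients. This gives

$$H(X,Y)=\sum_{j=0}^{d}e_jX^jH_j(X,Y),\qquad e_j\in E,\quad e_d=1,\quad H_j\in\mathcal F_E(X,Y), \tag{3}$$

where every $H_j(0,Y)$ is primitive, and $H_j$ is independent of $X$ for $j<d$.

## 4. Adjoining one element

**Proposition 3.** *Let $E$ be a good link, and let $x\in P\setminus E$ be comparable with every element of $E$. Then there is a smallest root-closed link containing $E$ and $x$, and it is good.*

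*Proof.* We define a multiplicative group $\Lambda\supset E^\times$ and a set $U$ with $E\cap\mathfrak m\subset U\subset\mathfrak m$.

**Case 1: $x-c$ is $E$-sized for every $c\in E$.** Put
$$\Lambda=E^\times,\qquad U=(E+Ex)\cap\mathfrak m.$$

**Case 2: some $x-c$ is not $E$-sized.** After replacing $x$ by $\pm(x-c)$, we may assume that $x$ is positive and not $E$-sized. Put
$$\Lambda=E^\times x^{\mathbb Q},\qquad U=(\Lambda\cup\{0\})\cap\mathfrak m.$$
Since $E$ is root-closed, (†) applies to $x^q$ for every rational $q\neq0$.

In both cases, elements of $\Lambda$ have signs, and the positive ones have their roots in $\Lambda$. Moreover, each $\mu\in\Lambda$ satisfies $\mu\in\mathbb R+U$ or $\mu^{-1}\in U$.

**Claim.** *Every $F\in\mathcal F_U(Y)$ equals $\mu F^*$ for some $\mu\in\Lambda\cup\{0\}$ and some primitive $F^*\in\mathcal F_U(Y)$.*

Write $F=f(u,Y)$. If all $u_i$ lie in $E$, the Claim holds because $E$ is good. So assume otherwise.

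*Proof of the Claim in Case 1.* Among the $u_i$, let $y$ be one whose coefficient of $x$ has the largest absolute value. Then $y\in U\setminus E$, and $u_i=a_iy+b_i$ with $a_i\in E$, $|a_i|\le1$ and $b_i\in E\cap\mathfrak m$. Hence
$$F=H(y,Y)\quad\text{with }H\in\mathcal F_E(X,Y).$$
After taking out a factor from $E$, we may assume that $H$ is primitive. We argue by induction on its order $d$, for all $y\in U\setminus E$ simultaneously. If $d=0$, then $\overline F=\overline H(0,Y)\ne0$ and we are done.

Let $d>0$. Choose $\beta$ such that $X^dY^\beta$ occurs in $\overline H$. The reduction of $(\partial_X^{d-1}\partial_Y^\beta H)(X,0)$ has a simple zero at $0$. By Lemma 1(c), this function vanishes at some $c\in E\cap\mathfrak m$. Replace $H(X,Y)$ by $H(X+c,Y)$ and $y$ by $y-c$. This leaves $F$ and $\overline H$ unchanged, and now

$$\text{the Taylor coefficient of }X^{d-1}Y^\beta\text{ in }H\text{ is }0. \tag{4}$$

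By the hypothesis of Case 1, $y=r(1+y^*)$ with $r\in E^\times$ and $y^*\in\mathfrak m$. It follows that $r\in\mathfrak m$ and $y^*\in U\setminus E$. Expand $H$ as in (3), and let $e=\max_j|e_jr^j|>0$. Then
$$H\big(r(1+X),Y\big)=e\,H^*(X,Y)$$
with $H^*\in\mathcal F_E(X,Y)$ and
$$\overline{H^*}=\sum_{j=0}^d(1+X)^jh_j(Y),\qquad h_j=\operatorname{st}(e_jr^j/e)\,\overline{H_j}(0,Y).$$
The $h_j$ are not all zero, so $H^*$ is primitive of order at most $d$.

Suppose its order were $d$. Then $\overline{H^*}=X^dh_d$, so $h_d\ne0$. Comparing coefficients of $X^{d-1}$ gives
$$h_{d-1}+d\,h_d=0.$$
But $Y^\beta$ occurs in $h_d$ by the choice of $\beta$, and it does not occur in $h_{d-1}$ by (4). This is a contradiction. So $H^*$ has order less than $d$, and the induction hypothesis applies to $F=e\,H^*(y^*,Y)$.

*Proof of the Claim in Case 2.* Choose $w=x^{1/N}$ such that every $u_i$ lies in $E\,w^{\mathbb Z}$. Since $E$ is root-closed, each $u_i\notin E$ has the form $\pm(ew)^k$ or $\pm(e/w)^k$, with $0<e\in E$ and $k\ge1$. The base $ew$ or $e/w$ then lies in $U$.

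Let $y$ be the largest of the bases $ew$ that occur, and $z$ the largest of the bases $e/w$. Take $0$ if there is no base of the relevant kind. Every base is $y$ or $z$ times an element of $E$ between $0$ and $1$. Hence $F=H(y,z,Y)$ with $H\in\mathcal F_E(X,Z,Y)$.

Since $yz\in E\cap\mathfrak m$, the second formula of Lemma 1(b) gives
$$F=H^+(y,Y)+z\,H^-(z,Y),\qquad H^\pm\in\mathcal F_E(X,Y).$$
Apply goodness and then (3) to $H^+$ and $H^-$. We obtain a finite sum
$$F=\sum_{k\in\mathbb Z}\mu_kF_k,\qquad \mu_k\in E\,w^k,\quad F_k\in\mathcal F_U(Y)\text{ primitive}.$$
Each $k$ occurs at most once, because $H^+$ supplies the terms with $k\ge0$ and $zH^-$ supplies those with $k<0$.

If all $\mu_k$ vanish, then $F=0$. Otherwise, by (†), some $\mu_l\neq0$ satisfies $\mu_k/\mu_l\in U$ for all $k\ne l$. Then $F/\mu_l$ lies in $\mathcal F_U(Y)$ and has reduction $\overline{F_l}\ne0$. This proves the Claim.

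*Construction of the link.* Let $A$ be the ring of all values $f(u)$, with $f\in B$ and $u$ a tuple from $U$. Put
$$E'=\{\mu a:\mu\in\Lambda,\ a\in A\}.$$
For $\mu,\nu\in\Lambda$, one of $\mu/\nu$ and $\nu/\mu$ lies in $\mathbb R+U\subset A$. So $E'$ is a ring containing $E$. It also contains $x$. This is clear in Case 2, and in Case 1 we have $x=r(1+\varepsilon)$ with $r\in E^\times$ and $\varepsilon\in U$.

By the Claim with $Y$ empty, each nonzero element of $E'$ has the form $\mu(1+\varepsilon)$, with $\mu\in\Lambda$ and $\varepsilon\in A\cap\mathfrak m$. It therefore has a sign. The geometric and binomial series show that $E'$ is a root-closed field.

If $\mu(1+\varepsilon)\in\mathfrak m$, then $\mu\in U$. Thus $E'\cap\mathfrak m=A\cap\mathfrak m$, and substitution gives
$$\mathcal F_{E'\cap\mathfrak m}(Y)=\mathcal F_U(Y)\quad\text{for every }Y.$$
Taking $Y$ empty shows that $E'$ is a link. The Claim then says that $E'$ is good. Finally, any root-closed link containing $E$ and $x$ contains $\Lambda$, $U$ and $A$, and so contains $E'$. ∎

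**Corollary 4.** *Every root-closed link $E$ is good.*

*Proof.* Since $K$ is good, Zorn's lemma gives a maximal good link $E_0\subset E$. If there were an $x\in E\setminus E_0$, Proposition 3 would give a larger good link inside $E$. ∎

## 5. Proof of the theorem

**Quantifier elimination.** Let $a,b$ be finite tuples in $M$ with the same quantifier-free type, and let $x_1\in M$. The pairs $(a_i,b_i)$ lie in a link of cardinality at most $|\mathcal L|$. By Lemma 2 and Corollary 4, they lie in a good link $E$ of cardinality at most $|\mathcal L|$.

If $x_1$ is the first coordinate of an element of $E$, let $x_2$ be its second coordinate. Otherwise, use saturation to choose $x_2\in M$ realizing the corresponding cut over the second projection of $E$. Then $(x_1,x_2)$ is comparable with every element of $E$, and Proposition 3 applies. In either case, some link contains $E$ and $(x_1,x_2)$. So $(a,x_1)$ and $(b,x_2)$ have the same quantifier-free type.

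By induction on formulas, tuples in $M$ with the same quantifier-free type therefore have the same type. Since $M$ realizes every type of $\operatorname{Th}(K)$, compactness shows that every formula is equivalent to a quantifier-free one.

**O-minimality.** Let $x_1,x_2\in M\setminus K$ realize the same cut over $K$. Proposition 3, applied with $E=K$, puts $(x_1,x_2)$ in a link. So $x_1$ and $x_2$ have the same quantifier-free type, and hence the same type.

Thus every $1$-type is determined by the formulas $x<c$ and $x=c$ with $c\in K$. By compactness, every formula in one variable is equivalent to a finite Boolean combination of these. All elements of $K$ are constants of $\mathcal L$, so every definable subset of $K$ is a finite union of points and intervals. ∎

**Remark.** The proof also gives the corollary in [CLR, §4] that $K=\mathbb R((t^G))$ is an elementary $\mathcal L$-substructure of $K'=\mathbb R((t^{G'}))$ for divisible $G\subset G'$. Take the second factor of $P$ to be an $|\mathcal L|^+$-saturated elementary extension of $K'$. Sections 2–4 are unchanged, since (1) defines the functions on $K'$ as well. The extension argument above, run in both directions, shows that every link is an elementary map. Applying this to the link $K$ gives $K\prec K'$.

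## References

[BM] E. Bierstone and P. D. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988), 5–42.

[CL] R. Cluckers and L. Lipshitz, *Fields with analytic structure*, J. Eur. Math. Soc. 13 (2011), 1147–1223; arXiv:0908.2376.

[CLR] R. Cluckers, L. Lipshitz and Z. Robinson, *Real closed fields with non-standard and standard analytic structure*, J. London Math. Soc. (2) 78 (2008), 198–212. Section numbers refer to arXiv:math/0610666.

[DD] J. Denef and L. van den Dries, *$p$-adic and real subanalytic sets*, Ann. of Math. (2) 128 (1988), 79–138.

[DMM] L. van den Dries, A. Macintyre and D. Marker, *The elementary theory of restricted analytic fields with exponentiation*, Ann. of Math. (2) 140 (1994), 183–205.

[HP] E. Hrushovski and Y. Peterzil, *A question of van den Dries and a theorem of Lipshitz and Robinson; not everything is standard*, J. Symbolic Logic 72 (2007), 119–122.

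[LR] L. Lipshitz and Z. Robinson, *Overconvergent real closed quantifier elimination*, Bull. London Math. Soc. 38 (2006), 897–906.

[Ne] B. H. Neumann, *On ordered division rings*, Trans. Amer. Math. Soc. 66 (1949), 202–252.

[NSV] K. H. Nguyen, M. Stout and F. Vermeulen, *Almost real closed fields with real analytic structure*, arXiv:2401.10758.

[No] K. J. Nowak, *Quantifier elimination in quasianalytic structures via non-standard analysis*, arXiv:1405.2840.

[Ra] A. Rambaud, *Quasi-analyticité, o-minimalité et élimination des quantificateurs*, C. R. Math. Acad. Sci. Paris 343 (2006), 1–4.
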